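\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\pt}{\partial_t}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\Res}{\mathcal R}
\newcommand{\Dom}{\operatorname{Dom}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ang}[1]{\langle #1\rangle}

\title[The Strauss and Glassey problems on surfaces]{The Strauss and Glassey problems on asymptotically conic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the existence part of the Strauss and Glassey conjectures on curved backgrounds in two space dimensions. Small solutions of $\pt^2u-\Delta_gu=|u|^p$ are global for $p>(3+\sqrt{17})/2$, and those of $\pt^2u-\Delta_gu=|\pt u|^p$ are global for $p>3$. This holds for every nontrapping, long range, asymptotically Euclidean metric on the plane, with no symmetry assumption. It also holds on asymptotically conic surfaces, with Dirichlet or Neumann obstacles, under a resolvent estimate away from zero frequency, which for the first equation allows hyperbolic trapping. For the remaining powers $p>2$, including the critical ones, we obtain lower bounds for the lifespan that are sharp in general.
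\end{abstract}

\maketitle

\section{Introduction}

The Strauss conjecture, which grew out of the work of John \cite{John}, predicts the powers $p$ for which $\Box u=|u|^p$ has global solutions for all small data. In the plane the threshold is $p_c=(3+\sqrt{17})/2$, the positive root of $p^2-3p-2=0$; see \cite{Gl,Sch}. The companion conjecture of Glassey concerns $\Box u=|\pt u|^p$, and its threshold in the plane is $3$; see \cite{HT,Tz,Zh01}.

In dimension three, and for the first equation also in dimension four, these results survive changes of geometry. For the Strauss problem, see \cite{HMSSZ} for exterior domains, \cite{SW,WYu} for asymptotically Euclidean manifolds, \cite{LMSTW,MW} for black holes and general asymptotically flat space-times, and \cite{AMW} for recent work with damping. Lifespans at and below the critical power were estimated by Wang \cite{W}. For the Glassey problem, see \cite{Wa,Wb}.

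In two dimensions, blow up is known for a range of metrics and obstacles \cite{WY,LW1,LW2,LLWW}, but existence has lagged behind. Smith, Sogge and Wang \cite{SSW} proved global existence for $p>p_c$ outside a nontrapping Dirichlet obstacle. Smooth cubic derivative nonlinearities outside obstacles were treated in \cite{Ku,KKL}. In these works the metric is flat near infinity. To our knowledge, both conjectures have remained open on asymptotically Euclidean surfaces.

In this paper we prove the existence part of both. Let $(M,g)$ be a surface with asymptotically conic ends, possibly with boundary, and let $H=-\Delta_g$ with Dirichlet or Neumann conditions. We consider
\begin{align}
\pt^2u+Hu&=F_p(u),\label{S}\\
\pt^2u+Hu&=F_p(\pt u),\label{G}
\end{align}
with real data $(u,\pt u)|_{t=0}=(u_0,u_1)$. Here $p>2$, $F_p\in C^2(\R)$ and
$$|F_p^{(j)}(y)|\le C|y|^{p-j},\qquad j=0,1,2,$$
as is the case for $\pm|y|^p$ and $\pm|y|^{p-1}y$.

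The strategy is that of \cite{W}, which builds on \cite{KSS,FW,HMSSZ,LMSTW}. One interpolates a local energy estimate against the trace lemma, losing nothing in the weights and keeping the exact dependence on the time interval. The forcing is handled by the dual of the trace lemma, and the compact part of the geometry enters only through a local energy assumption.

In the plane, two of the inputs to this scheme fail. The undifferentiated term in the classical local energy norm cannot be bounded by the energy. Also, the estimates of Metcalfe and Tataru \cite{MT}, as used in \cite{W}, control $\pa u$ in $\dot H^\sigma$ only for $|\sigma|<1/2$, whereas \eqref{S} calls for $\sigma=-1/2-1/p$. Three observations replace these inputs.

First, we decompose in the frequency $\la$ dual to \emph{time}. Each piece is then estimated at the energy level, and no restriction on a Sobolev index arises. Second, in two dimensions the gradient terms of the Rellich identity see only the trace-free part of the deformation tensor. The dilation field can therefore be switched off slowly near the compact part at an arbitrarily small cost, and low frequencies need no hypothesis. Third, in geodesic polar coordinates the commutator with $\pa_\theta$ is of short range, even if the metric is of long range and not radial.

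Weights adapted to the scale $1/\la$ appear in \cite{MT}. Low frequency resolvent estimates valid in the plane were proved by Mourre's method in \cite{BM,BB}. We give a direct proof of the version we need, with multipliers of Morawetz type as in \cite{Mo,PV}.

\section{Notation and setup}

\subsection{Surfaces}
Let $(M,g)$ be a smooth connected Riemannian surface. We assume that $M$ is the union of a compact set $M_0$, which contains $\pa M$, and of $(1,\infty)\times\mathbb S$, where $\mathbb S$ is a finite union of circles. On the ends,
\begin{equation}\tag{H1}\label{H1}
g=dr^2+f(r,\theta)^2d\theta^2,\qquad
\Big|(r\pa_r)^j\pa_\theta^k\log\frac f{\gamma r}\Big|\le Cr^{-\rho},\quad j+k\le2,
\end{equation}
for some $\rho\in(0,1]$ and a constant $\gamma>0$ on each circle. Every long range perturbation of the Euclidean metric has this form (Lemma \ref{normal}). We put $r=1$ on $M_0$.

Let $V=H^1_0(M)$ or $V=H^1(M)$, and let $H$ be the self-adjoint operator of the form $\int|\nabla\phi|^2$ on $V$. We write $\Res(z)=(H-z^2)^{-1}$ for $\Im z>0$.

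\subsection{Notation}
We write $A\les B$ for $A\le CB$, $\ang\la=1+\la$, and $\|\cdot\|$ for the norm of $L^2(M)$. Let $K=U_2=\{r\le4\}$ and $U_R=\{R\le r\le2R\}$ for $R=4,8,\dots$. In mixed norms, $L^q_r$ refers to the measure $r\,dr$, and $L^q_T=L^q([0,T])$. For $\la>0$, set
$$|\pa_\la\phi|^2=|\nabla\phi|^2+\la^2|\phi|^2 .$$
The rotation field is $\Omega=\psi(r)\pa_\theta$, where $\psi$ is smooth, $\psi=0$ for $r\le2$ and $\psi=1$ for $r\ge3$. We put $Z=(\pt,\Omega)$, and $\|Z^{\le1}u\|$ stands for $\|u\|+\|\pt u\|+\|\Omega u\|$, in any norm. The data will belong to $C_c^\infty(M\setminus\pa M)$ and be supported in $\{r\le R_*\}$. Constants may depend on $R_*$.

\subsection{Local energy assumption}
We assume that there is $\nu\ge0$ such that, for all $R>1$ and $\la_0>0$,
\begin{equation}\tag{H2}\label{H2}
\|1_{r\le R}\Res(z)1_{r\le R}\|_{L^2\to L^2}\le C_{R,\la_0}|z|^{\nu-1},\qquad \Im z>0,\ |z|\ge\la_0 .
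\end{equation}
This is the stationary form of a local energy estimate with a loss of $\nu$ derivatives. Nothing is assumed near $z=0$. The estimate is known with $\nu=0$ in the usual nontrapping settings, and with every $\nu>0$ for sufficiently thin hyperbolic trapping; see Section \ref{disc}.

\section{Main results}

We begin with the Strauss problem.

\begin{thm}\label{thmS}
Let $p>2$, and assume \eqref{H1} and \eqref{H2} with $\nu<1/(p+1)$. There are $c,\ep_0>0$ such that, if $\|u_0\|_{H^2}+\|u_1\|_{H^1}=\ep\le\ep_0$, then \eqref{S} has a unique solution in $C([0,T_\ep);V)\cap C^1([0,T_\ep);L^2)$, where
$$T_\ep=\begin{cases}\infty,&p>p_c,\\ \exp(c\ep^{-p(p-1)}),&p=p_c,\\ c\ep^{-\frac{2p(p-1)}{2+3p-p^2}},&2<p<p_c.\end{cases}$$
\end{thm}

The same linear estimates apply to the Glassey problem.

\begin{thm}\label{thmG}
Let $p>2$, and assume \eqref{H1} and \eqref{H2} with $\nu=0$. There are $c,\ep_0>0$ such that, if $\|u_0\|_{H^3}+\|u_1\|_{H^2}=\ep\le\ep_0$, then \eqref{G} has a unique solution in $\bigcap_{j=0}^3C^j([0,T_\ep);H^{3-j})$, where
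$$T_\ep=\begin{cases}\infty,&p>3,\\ \exp(c\ep^{-2}),&p=3,\\ c\ep^{-\frac{2(p-1)}{3-p}},&2<p<3.\end{cases}$$
\end{thm}

\begin{coro}\label{cor}
Both conclusions hold for every smooth metric on $\R^2$ which has no trapped geodesics and satisfies, for some $\rho>0$ and all $\alpha$,
\begin{equation}\label{AE}
|\pa^\alpha(g_{ij}-\delta_{ij})|\le C_\alpha(1+|x|)^{-\rho-|\alpha|}.
\end{equation}
\end{coro}

\begin{rem}
The thresholds and the lifespans are sharp in general. For $F_p(y)=|y|^p$ and suitable data, upper bounds of the same form hold on the Euclidean plane \cite{Zh93,Zh01}. They also hold for exponentially decaying perturbations of the metric \cite{WY,LW1,LW2} and, for \eqref{S}, outside Dirichlet obstacles \cite{LLWW}. In the nontrapping cases covered by those papers, the order of the lifespan is thus determined for all $p>2$. We do not prove blow up here.
\end{rem}

\begin{rem}
In \cite{WYu,MW,W}, the non-radial part of the metric has to be of short range. Corollary \ref{cor} has no such condition. On the other hand, our proof uses that the metric is independent of time, and it does not treat nonlinearities involving $\nabla u$.
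\end{rem}

Section \ref{sob} contains the trace estimates, and Section \ref{LE} the local energy estimates. Theorems \ref{thmS} and \ref{thmG} are proved in Sections \ref{secS} and \ref{secG}. In Section \ref{disc} we prove Corollary \ref{cor} and give further examples.

\section{Sobolev-type estimates}\label{sob}

Let $\Theta(y)=(\log(1+1/y))^{1/2}$. Note that $\Theta(y)\le y^{-1/2}$.

\begin{lem}[Trace estimates]
For $\phi\in H^1(M)$, $\la>0$ and $r>1$,
\begin{equation}\label{tr}
\|\phi(r,\cdot)\|_{L^2_\theta}\les\Theta(\la r)\|\pa_\la\phi\|,\qquad
\|\phi\|_{L^4(K)}\les\Theta(\la)\|\pa_\la\phi\|.
\end{equation}
If $\la\le1$ and $R\ge2$, then
\begin{equation}\label{tr2}
\la\|\phi\|^2_{L^2(r\le R)}\les R\,\|\pa_\la\phi\|^2_{L^2(r\le R+1/\la)}.
\end{equation}
\end{lem}

\begin{proof}
The fundamental theorem of calculus on $[r,r+1/\la]$ and $f\simeq r$ give
\begin{equation}\label{tr0}
\la r\|\phi(r,\cdot)\|_{L^2_\theta}^2\les\|\pa_\la\phi\|^2_{L^2([r,r+1/\la]\times\mathbb S)}.
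\end{equation}
This proves the first bound when $\la r\ge1$. When $\la r<1$, use \eqref{tr0} at the radius $1/\la$ together with
$$\|\phi(r,\cdot)-\phi(1/\la,\cdot)\|_{L^2_\theta}\les|\log(\la r)|^{1/2}\|\nabla\phi\|.$$
Since $M$ is connected, the Poincar\'e inequality gives
\begin{equation}\label{poin}
\|\phi\|_{H^1(r\le j)}\les\|\nabla\phi\|_{L^2(r\le j)}+\|\phi\|_{L^2(1<r<2)},\qquad j=2,4.
\end{equation}
For $\la\le1$, the $L^4$ bound follows from \eqref{poin} and the first bound. For $\la\ge1$ it follows from $\|\phi\|_{L^4(K)}^2\les\|\phi\|_{L^2(K)}\|\phi\|_{H^1(K)}$. Finally, integrate \eqref{tr0} in $dr$ over $(1,R)$ and use \eqref{poin} to get \eqref{tr2}.
\end{proof}

We also need the following instance of real interpolation. It is the $J$-method description of $(L^2,L^\infty)_{1-2/p,p}=L^p$; see \cite[Chapters 3 and 5]{BL}.

\begin{lem}\label{interp}
Let $2<p<\infty$, and let $\la$ run through a geometric sequence of ratio $2$. If $\|f_\la\|_{L^2}\le\alpha E_\la$ and $\|f_\la\|_{L^\infty}\le\beta\la^{1/2}E_\la$ on some measure space, then
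$$\Big\|\sum_\la f_\la\Big\|_{L^p}\les\alpha^{2/p}\beta^{1-2/p}\Big(\sum_\la(\la^{1/2-1/p}E_\la)^p\Big)^{1/p}.$$
\end{lem}

\section{Local energy estimates}\label{LE}

For $a\ge1$, let $\omega_a(r)=a^{-1}\min(1,(a/r)^{1+\rho})$. A \emph{weight of scale $\ell$} is a function $W>0$ with $W^2=\omega_\ell+\omega_a+\omega_{a'}$, where $a,a'\ge\ell$. It is nonincreasing, it is constant for $r\le\ell$, and
\begin{equation}\label{W}
\begin{gathered}
W^2\simeq\ell^{-1}\ \ (r\le2\ell),\qquad \ell^\rho r^{-1-\rho}\le W^2\les r^{-1}\ \ (r\ge\ell),\\
|(W^2)'|\le2W^2/r,\qquad \int_0^\infty W^2dr\les1 .
\end{gathered}
\end{equation}
For a given $\la$, and for such a weight or for $W=1$, set
$$\|\phi\|_W=\|W\pa_\la\phi\|,\qquad \|G\|_W^*=\sup\{|\ang{G,\phi}|:\phi\in V,\ \|\phi\|_W\le1\}.$$
The space-time norms, taken over $t\in\R$, are
\begin{gather*}
\|v\|_X=\|\pa_\la v\|_{L^\infty L^2}+\|W\pa_\la v\|_{L^2L^2},\\
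\|G\|_Y=\inf_{G=G_1+G_2}\Big(\big\|\,\|G_1\|_1^*\big\|_{L^1_t}+\big\|\,\|G_2\|_W^*\big\|_{L^2_t}\Big).
\end{gather*}

Let $T\ge2$. We call $F$ \emph{admissible} if it belongs to $C((-\infty,T];V)\cap C^1((-\infty,T];L^2)$ and vanishes for $t\le0$ and for $r\ge R_*+T$. We extend it by
$$F(t)=3F(2T-t)-2F(3T-2t),\qquad t>T.$$
The extension is $C^1$ across $t=T$ and vanishes for $t\ge2T$. It changes the norms of $F$ used below by at most a constant factor.

Let $v$ solve $(\pt^2+H)v=F$, with $v=0$ for $t\le0$. By energy estimates, elliptic regularity and finite speed of propagation, $\|v\|_{\Dom H}$, $\|\pt v\|_V$ and $\|\Omega v\|_V$ grow at most polynomially in $t$.

Put $\mu=1/T$ and $D=\pt+\mu$. For $\la\in\{\mu,2\mu,4\mu,\dots\}$, let $P_\la$ be smooth Littlewood--Paley projections in $t$ with sum $1$. The symbol of $P_\mu$ is supported in $|\tau|\le2\mu$, and the others in $\la/2\le|\tau|\le2\la$. Set
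$$v_\la=P_\la(e^{-\mu t}v),\qquad F_\la=P_\la(e^{-\mu t}F),\qquad\text{so that}\qquad (D^2+H)v_\la=F_\la .$$
We use freely Bernstein's inequality $\|Dv_\la\|_{L^q_tB}\simeq\la\|v_\la\|_{L^q_tB}$, valid for any Banach space $B$.

\begin{thm}[Local energy estimates]\label{thmLE}
Assume \eqref{H1} and \eqref{H2}. There is a constant $L$ such that, with $\ell=L(\la^{-1}+\la^\nu)$, and uniformly in $T$, $\la$ and the weight $W$ of scale $\ell$,
\begin{align}
\|v_\la\|_X&\les\la\|F_\la\|_Y,\label{le1}\\
\|\Omega v_\la\|_X&\les\la\|\Omega F_\la\|_Y+\la\|b_\la F_\la\|_Y+\ang\la^{1+\nu}\|v_\la\|_X .\label{le2}
\end{align}
Here $b_\la$ is a function on $M$, bounded uniformly in $\la$. Moreover, if $R\ge2$ and $W^2\ge\omega_{\max(R,\ell)}$, then
\begin{equation}\label{le3}
\la\|\phi\|_{L^2(r\le R)}\les(R\ang\la^\nu)^{1/2}\|\phi\|_W,\qquad\phi\in V .
\end{equation}
\end{thm}

\subsection{Resolvent estimates}

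\begin{prop}\label{res}
There are $L_0$ and $C$ such that
$$\|\Res(z)G\|_W\le C\la\|G\|_W^*$$
whenever $\Im z>0$, $\la/4\le|z|\le5\la$, and $W$ is a weight of scale $\ell\ge L_0(\la^{-1}+\la^\nu)$.
\end{prop}

\begin{proof}
Let $u=\Res(z)G$. Note that $\ell\ge L_0$ and $\la\ell\ge L_0$.

\emph{Step 1: the gradient.} Pair the equation with $W^2u$. By \eqref{W}, we have $|(W^2)'|\les\la W^2$ and $\|W^2u\|_W\les\la\|u\|_W$. Hence
\begin{equation}\label{cacc}
\|u\|_W\les\la\|Wu\|+\la\|G\|_W^* .
\end{equation}
In the next two steps we prove that
\begin{equation}\label{L2}
\|u\|_W\les\|W^{-1}G\|.
\end{equation}
Since $\la\|G\|_W^*\le\|W^{-1}G\|$, it suffices by \eqref{cacc} to bound $\la\|Wu\|$. Write $z=\tau+i\sigma$. If $\sigma\ge|\tau|/2$, the bound follows from $\|\Res(z)\|\les\la^{-2}$ and $W^2\les\la$. So assume $\sigma<|\tau|/2$. Then $\kappa^2:=\tau^2-\sigma^2\simeq\la^2$.

\emph{Step 2: the multiplier.} We have $(H-\kappa^2)u=\tilde G:=G+2i\tau\sigma u$. Pairing with $u$ gives
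$$2|\tau|\sigma\|u\|^2\le|\ang{G,u}|,\qquad \|\pa_\la u\|^2\les\la^2\|u\|^2+|\ang{G,u}|.$$
Thus $|\tau|\sigma\|u\|\|\pa_\la u\|\les\la|\ang{G,u}|$, and so
\begin{equation}\label{force}
\int|\tilde G||\pa_\la u|\les\|W^{-1}G\|\,\|u\|_W .
\end{equation}

Let $\eta>0$ be small. Choose a smooth $\chi(r)\in[0,1]$ with $\chi=0$ for $r\le\eta^{-1/\rho}$, $r|\chi'|\le\eta$, and $\chi=1$ for $r\ge R_1$. Here $R_1$ depends on $\eta$. Take $L_0\ge\max(R_1,1/\eta)$, and put
$$h_0(r)=\int_0^rW^2,\qquad h=\chi h_0,\qquad q=\tfrac12(h_0/r-h_0').$$
Then $h\les1$ and $q\ge0$. The function $q$ vanishes for $r\le\ell$, and satisfies $q\les1/r$ and $|q'|\les r^{-2}$.

Let $m=f_r/f$ and $u_\perp=u_\theta/f$. In the frame $(\pa_r,f^{-1}\pa_\theta)$, the covariant derivative of $h\pa_r$ is $\operatorname{diag}(h',hm)$. The multiplier $hu_r+qu$ vanishes near $\pa M$, and integration by parts gives
\begin{align*}
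\Re\int\tilde G\,(h\bar u_r+q\bar u)=\int&\tfrac12(h'-hm)(|u_r|^2-|u_\perp|^2)+\tfrac12(h'+hm)\kappa^2|u|^2\\
&+q(|\nabla u|^2-\kappa^2|u|^2)+q'\Re(\bar uu_r).
\end{align*}
This is justified by a cutoff at infinity, since $u\in\Dom H$. By \eqref{H1}, $m=1/r+O(r^{-1-\rho})$. As $\chi=1$ on the support of $q$,
\begin{gather*}
\tfrac12(h'-hm)=-q+e_1,\qquad\tfrac12(h'+hm)=q+\chi W^2+e_2,\\
|e_1|+|e_2|\les|\chi'|h_0+hr^{-1-\rho}\les\eta W^2 .
\end{gather*}
For the last inequality, use $h_0=rW^2$ when $r\le\ell$, and $r^{-1-\rho}\le\ell^{-\rho}W^2$ when $r\ge\ell$. Similarly,
$$|q'\bar uu_r|\les(\la\ell)^{-1}W^2|\pa_\la u|^2\le\eta W^2|\pa_\la u|^2 .$$
The integrand on the right is therefore
$$2q|u_\perp|^2+\chi W^2\kappa^2|u|^2+O(\eta W^2|\pa_\la u|^2).$$
The left side is controlled by \eqref{force}. We now use \eqref{cacc} and fix $\eta$ small enough to absorb the error. With $K_1=\{r\le R_1\}$, this gives
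\begin{equation}\label{cpt}
\|u\|_W\les\|W^{-1}G\|+\ell^{-1/2}\la\|u\|_{L^2(K_1)}.
\end{equation}

\emph{Step 3: the compact term.} If $\la\le1$, then \eqref{tr2} bounds the last term by $C(R_1\la)^{1/2}\|u\|_W$. It can be absorbed when $\la\le\la_0$, for some $\la_0>0$ independent of $\ell$.

Let $\la\ge\la_0$, and suppose first that $G$ is supported in $K_1$. By \eqref{H2} and $\la^\nu\le\ell$, the right side of \eqref{cpt} is $\les\ell^{1/2}\|G\|$. Hence
$$\la\|W\Res(z)1_{K_1}\|_{L^2\to L^2}\les\ell^{1/2}.$$
Since $\Res(z)^*=\Res(-\bar z)$, the same bound holds for $\la\|1_{K_1}\Res(z)W\|_{L^2\to L^2}$. So for general $G$ the last term of \eqref{cpt} is $\les\|W^{-1}G\|$. This proves \eqref{L2}.

\emph{Step 4: duality.} For $\varphi\in L^2$, applying \eqref{L2} at $-\bar z$ gives
$$|\ang{Wu,\varphi}|=|\ang{G,\Res(-\bar z)W\varphi}|\les\|G\|_W^*\|\varphi\|.$$
Thus $\|Wu\|\les\|G\|_W^*$, and \eqref{cacc} completes the proof.
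\end{proof}

\subsection{Proof of Theorem \ref{thmLE}}
Let $L\ge\max(L_0,4)$. Until $L$ is fixed, all constants are independent of it.

Let $\tilde P$ be a fattened version of $P_\la$, with even symbol $\tilde\beta$ supported where $\la/4\le|\tau+i\mu|\le5\la$. Let $\mathcal T$ be the Fourier multiplier in $t$ with symbol $\tilde\beta(\tau)\Res(\tau+i\mu)$, so that $(D^2+H)\mathcal T=\tilde P$. We claim that
\begin{equation}\label{T}
\|\mathcal TG\|_X\les\la\|G\|_Y .
\end{equation}
Let $y=\mathcal TG$ and $E=\|Dy\|^2+\|\nabla y\|^2$. Then $E'+2\mu E=2\Re\ang{\tilde PG,Dy}$, and $E\to0$ as $t\to-\infty$. By Bernstein's inequality,
\begin{equation}\label{en}
\|\pa_\la y\|_{L^\infty L^2}^2\les\int|\ang{\tilde PG,Dy}|\,dt .
\end{equation}
For $G=G_2$, Plancherel's theorem and Proposition \ref{res} give the bound for $\|W\pa_\la y\|_{L^2L^2}$. Inserting it in \eqref{en} gives the bound for $\|\pa_\la y\|_{L^\infty L^2}$. For $G=G_1$, the $L^\infty L^2$ bound follows at once from \eqref{en}. The $L^2L^2$ bound for $G_1$ is dual to the $L^\infty L^2$ bound for $G_2$, because $\mathcal T^*$ is $\mathcal T$ conjugated by time reversal. This proves \eqref{T}, and \eqref{le1} follows from $v_\la=\mathcal TF_\la$.

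For \eqref{le2}, write $y=v_\la$ and $w=\Omega y$. Let $b=\operatorname{div}\Omega$ and $\Pi=\mathcal L_\Omega g-bg$. The tensor $\Pi$ is bounded. For $r\ge3$ we have $b=f_\theta/f$ and
$$\Pi(\nabla y,\nabla\bar\phi)=2bf^{-2}y_\theta\bar\phi_\theta-b\nabla y\cdot\nabla\bar\phi,\qquad |b|+r|\nabla b|\les r^{-\rho}.$$
Integrating $\Omega(\nabla y\cdot\nabla\bar\phi)$ over $M$, for a test function $\phi$, gives
$$\int\nabla w\cdot\nabla\bar\phi+\int\nabla y\cdot\nabla\Omega\bar\phi=\int\Pi(\nabla y,\nabla\bar\phi).$$
The adjoint of $\Omega$ is $-\Omega-b$, and $Hy=F_\la-D^2y$. Therefore
$$\ang{(D^2+H)w,\phi}=\ang{\Omega F_\la+bHy,\phi}+\int\Pi(\nabla y,\nabla\bar\phi).$$
Let $\zeta(r)$ be a cutoff equal to $1$ for $r\le\ell$ and to $0$ for $r\ge2\ell$, with $|\zeta'|\les1/\ell$. Put $b_\la=\zeta b$ and $\tilde b=(1-\zeta)b$. We use the equation in $b_\la Hy$, and integrate by parts in $\tilde bHy$. The terms $\pm\tilde b\nabla y\cdot\nabla\bar\phi$ cancel, and we obtain $(D^2+H)w=\Omega F_\la+b_\la F_\la+\mathcal E$, where
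$$\ang{\mathcal E,\phi}=\int\zeta\big(\Pi(\nabla y,\nabla\bar\phi)-bD^2y\,\bar\phi\big)+\int\bar\phi\,\nabla\tilde b\cdot\nabla y+2\int\tilde bf^{-2}w\bar\phi_\theta .$$
By \eqref{W}, $\zeta\les\ell W^2$ and $|\nabla\tilde b|+|\tilde b|/f\les\ell^{-\rho}W^2$. Consequently
$$\big\|\,\|\mathcal E\|_W^*\big\|_{L^2_t}\les(\ell+\la^{-1})\|y\|_X+\la^{-1}\ell^{-\rho}\|w\|_X .$$
We apply \eqref{T} to $w=\mathcal T(D^2+H)w$. The norm $\|w\|_X$ is finite and $\ell\ge L$, so the last term is absorbed once $L$ is fixed large. Since $\la\ell\les\ang\la^{1+\nu}$, this is \eqref{le2}.

Finally, if $R\ge\ell$ or $\la\ge1$, then $W^{-2}\les R\ang\la^\nu$ for $r\le R$, which gives \eqref{le3}. Otherwise $R+1/\la\le2\ell$ and $\la\ell\les1$, and \eqref{le3} follows from \eqref{tr2}. \qed

\section{The Strauss problem}\label{secS}

In this section we prove Theorem \ref{thmS}. Let $s_d=1/2-1/p$, and note that $2-p/2<s_d$ exactly when $p>p_c$. If $p\le p_c$, set $s=2-p/2$. If $p>p_c$, fix $s$ with $\max(0,2-p/2)<s<s_d$. Define
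\begin{align*}
\|v\|_{S}&=\|v\|_{L^p_TL^2(K)}+\sup_{R\ge4}R^{-s/p}\|v\|_{L^p_TL^p_rL^2_\theta(U_R)},\\
\|F\|_{N}&=\|F\|_{L^1_TL^{4/3}(K)}+\sup_{R\ge4}R^{-s}\|F\|_{L^1_TL^1_rL^2_\theta(U_R)},\\
\|v\|_{\mathcal S_T}&=\|Z^{\le1}v\|_S+\|\nabla v\|_{L^p_TL^2(K)}.
\end{align*}
The following is a planar counterpart of the local in time weighted Strichartz estimates of \cite{W}. Taking the supremum over annuli in $N$ is what produces the sharp power of the logarithm.

\begin{thm}[Space-time estimates]\label{thmST}
Under the hypotheses of Theorem \ref{thmS}, for $T\ge2$ and admissible $F$,
\begin{gather*}
\|v\|_{\mathcal S_T}+\|(\pt v,\nabla v)\|_{L^\infty_TL^2}\les A_T\|Z^{\le1}F\|_N,\\
A_T=\begin{cases}1,&p>p_c,\\(\log T)^{1/p},&p=p_c,\\T^{s-s_d},&2<p<p_c.\end{cases}
\end{gather*}
If $F$ is supported in $\{r\le R_*+1\}$, then $A_T$ may be replaced by $1$.
\end{thm}

\subsection{Proof of Theorem \ref{thmST}}
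Normalize $\|Z^{\le1}F\|_N=1$. Let $\sigma_\la=\sum_RR^s\Theta(\la R)$, where the sum is over those $R\ge2$ for which $U_R$ meets the support of $F$. By the dual of \eqref{tr} and Bernstein's inequality,
$$\ang\la\|F_\la\|_Y+\|\Omega F_\la\|_Y+\|b_\la F_\la\|_Y\les\sigma_\la .$$
Put $E_\la=\ang\la^\nu\sigma_\la$. For every weight $W$ of scale $\ell$, Theorem \ref{thmLE} gives
\begin{equation}\label{E}
\ang\la\|v_\la\|_X+\|\Omega v_\la\|_X\les\la E_\la .
\end{equation}

Let $\phi_\la$ be any of $v_\la$, $Dv_\la$, $\Omega v_\la$. By \eqref{le3} and \eqref{tr}, for $R\ge4$,
$$\|\phi_\la\|_{L^2_tL^2(U_R)}\les R^{1/2}\ang\la^{\nu/2}E_\la,\qquad
\|\phi_\la\|_{L^\infty_tL^\infty_rL^2_\theta(U_R)}\les R^{-1/2}\la^{1/2}E_\la .$$
The same two bounds, with $R=1$, hold for $\phi_\la$ in $L^2_tL^2(K)$ and $L^\infty_tL^2(K)$. They also hold there for $\nabla v_\la$, by \eqref{E} and $W^{-2}\les\ell$ on $K$.

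We apply Lemma \ref{interp} to the frequencies $\la\le1$, taking for $f_\la$ the $L^2_\theta$ or $L^2(K)$ norm of these functions. For $\la>1$ we use H\"older's inequality and the triangle inequality. The resulting power of $R$ is $R^{2/p-1/2}\le R^{s/p}$. Since $e^{-\mu t}\simeq1$ on $[0,T]$, we find
\begin{equation}\label{sum}
\|v\|_{\mathcal S_T}\les\Big(\sum_{1/T\le\la\le1}(\la^{s_d}\sigma_\la)^p\Big)^{1/p}+\sum_{\la>1}\la^{s_d+\nu+\nu/p}\sigma_\la .
\end{equation}
The energy norm is $\les\sum_\la\|v_\la\|_X\les\sum_\la\la\ang\la^{-1}E_\la$, which is also bounded by the right side of \eqref{sum}.

It remains to estimate $\sigma_\la$. If $p\ge p_c$, then $0<s<1/2$, and we set $\delta=0$. If $p<p_c$, choose $\delta$ with $\max(0,s-1/2)<\delta<s-s_d$. Only $R\les T$ occur in $\sigma_\la$. Splitting the sum at $R=1/\la$ gives
$$\sigma_\la\les\la^{-s}(\la T)^\delta\quad(1/T\le\la\le1),\qquad\sigma_\la\les\la^{-1/2}T^\delta\quad(\la>1).$$
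The first sum in \eqref{sum} is then $\les A_T$; for $p=p_c$ it has $O(\log T)$ bounded terms. The second is $\les T^\delta\les A_T$, because $s_d+\nu+\nu/p-1/2=(\nu(p+1)-1)/p<0$.

If $F$ is supported in $\{r\le R_*+1\}$, then $\sigma_\la\les\Theta(\la)$. Both sums are then bounded independently of $T$, since $s_d>0$. \qed

\subsection{Proof of Theorem \ref{thmS}}
The map $F_p:V\to L^2$ is Lipschitz on bounded sets. By the standard local theory \cite{CH}, there is a unique maximal solution, and it continues as long as $(u,\pt u)$ is bounded in $V\times L^2$. It belongs to $C(\Dom H)\cap C^1(V)\cap C^2(L^2)$ and is supported in $r\le R_*+t$. For small $\ep$ it exists on $[0,2]$, where these norms are $O(\ep)$. In particular $\mathcal M(T)=\|u\|_{\mathcal S_T}$ is finite and continuous, and $\mathcal M(2)\les\ep$.

For $r\ge4$, the embedding $H^1(\mathbb S)\subset L^\infty$ gives
$$\|Z^{\le1}F_p(u)\|_{L^2_\theta}\les\|u\|_{L^\infty_\theta}^{p-1}\|Z^{\le1}u\|_{L^2_\theta}\les\|Z^{\le1}u\|_{L^2_\theta}^p .$$
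On $K$, the embedding $H^1(K)\subset L^{4(p-1)}(K)$ gives
$$\|Z^{\le1}F_p(u)\|_{L^{4/3}(K)}\les\|u\|_{H^1(K)}^{p-1}\|Z^{\le1}u\|_{L^2(K)}.$$
Hence $\|Z^{\le1}F_p(u)\|_N\les\mathcal M(T)^p$.

Let $\xi(t)$ be smooth, with $\xi=0$ for $t\le0$ and $\xi=1$ for $t\ge1$. Then $v=\xi u$ solves
\begin{equation}\label{cut}
(\pt^2+H)v=\xi F_p(u)+(2\xi'\pt u+\xi''u).
\end{equation}
Both forcing terms are admissible. The second is supported in $\{r\le R_*+1\}$, and has norm $O(\ep)$. Theorem \ref{thmST} yields
$$\mathcal M(T)+\|(\pt u,\nabla u)\|_{L^\infty_TL^2}\le C\ep+CA_T\mathcal M(T)^p .$$
By continuity, the left side is at most $2C\ep$ as long as $A_T\ep^{p-1}$ is small. This also bounds $\|u(t)\|$ on bounded intervals, so the solution continues. Since $s-s_d=(2+3p-p^2)/(2p)$ for $p\le p_c$, the smallness condition holds for $T<T_\ep$. \qed

\section{The Glassey problem}\label{secG}

In this section $\nu=0$. Let $\Gamma$ stand for the collection $1,\pt,\pt^2,\Omega,\pt\Omega$, and set
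\begin{align*}
\|y\|_{\mathcal G_T}={}&\sup_{R\ge2}R^{-1/2}\|\Gamma y\|_{L^2_TL^2(U_R)}+\|y\|_{H^2([0,T]\times K)}\\
&+\sup_{R\ge4}R^{1/2}\|Z^{\le1}y\|_{L^\infty_TL^\infty_rL^2_\theta(U_R)}.
\end{align*}
The use of such norms for derivative nonlinearities goes back to \cite{KSS,HWY}. The point here is that the corresponding linear estimate holds in the plane for $y=\pt v$.

\begin{thm}[Space-time estimates]\label{thmGT}
For $T\ge2$ and admissible $F$ with $\Gamma F\in L^2_TL^2$,
$$\|\pt v\|_{\mathcal G_T}\les\sum_{R\ge2}R^{1/2}\|\Gamma F\|_{L^2_TL^2(U_R)}.$$
\end{thm}

\subsection{Proof of Theorem \ref{thmGT}}
A smooth dyadic partition of unity in $r$ commutes with $\Gamma$. We may therefore assume that $F$ is supported in $\{r\le R'\}$, with $R'\ge2$ and $R'^{1/2}\|\Gamma F\|_{L^2L^2}=1$, and show that $\|\pt v\|_{\mathcal G_T}\les1$. Put
$$c_\la=R'^{1/2}\big(\ang\la^2\|F_\la\|_{L^2L^2}+\ang\la\|\Omega F_\la\|_{L^2L^2}\big).$$
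By Plancherel's theorem, $\sum c_\la^2\les1$.

Given $R\ge2$, take the weight with $a=\max(R,\ell)$ and $a'=\max(R',\ell)$. The dual of \eqref{le3} gives $\la\|G\|_W^*\les R'^{1/2}\|G\|$ for $G$ supported in $\{r\le R'\}$. By Theorem \ref{thmLE},
\begin{equation}\label{c}
\ang\la^2\|v_\la\|_X+\ang\la\|\Omega v_\la\|_X\les c_\la .
\end{equation}
Let $y=\pt v$, and $y_\la=Dv_\la=P_\la(e^{-\mu t}y)$. From \eqref{c} and \eqref{le3},
$$\sum_{j\le2}\|D^jy_\la\|_{L^2L^2(r\le R)}+\sum_{j\le1}\|D^j\Omega y_\la\|_{L^2L^2(r\le R)}\les R^{1/2}c_\la .$$
Summing the squares over $\la$ bounds the first term of $\|y\|_{\mathcal G_T}$.

Since $\la\ell^{1/2}\les\ang\la$, \eqref{c} also gives $\|\nabla D^jy_\la\|_{L^2L^2(r\le5)}\les c_\la$ for $j\le1$. Thus $y$, $\pt y$, $\pt^2y$, $\nabla y$ and $\nabla\pt y$ are bounded in $L^2_TL^2(r\le5)$. So is $Hy=\pt F-\pt^2y$. Elliptic regularity up to the boundary now bounds the second term.

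Finally, by \eqref{tr} and \eqref{c},
$$r^{1/2}\|(y_\la,Dy_\la,\Omega y_\la)(t,r,\cdot)\|_{L^2_\theta}\les\la^{1/2}\ang\la^{-1}c_\la .$$
This is summable in $\la$, and bounds the third term. \qed

\subsection{Proof of Theorem \ref{thmG}}
The usual iteration, based on energy estimates for $u,\pt u,\pt^2u$ and elliptic regularity, gives a unique maximal solution in $\bigcap_{j\le3}C^j(H^{3-j})$. It is supported in $r\le R_*+t$, and for small $\ep$ it is $O(\ep)$ on $[0,2]$.

Let $y=\pt u$. The solution continues as long as $\|y\|_{L^\infty}$ is bounded. Indeed, Gronwall's inequality then controls the energies of $u$ and $\pt u$. It controls the energy of $\pt^2u$ as well, since $\|\pt y\|_{L^4}^2\les\|\pt y\|\,\|\pt y\|_{H^1}$.

The function $\mathcal M(T)=\|y\|_{\mathcal G_T}$ is continuous, and $\mathcal M(2)\les\ep$. We have
$$|\Gamma F_p(y)|\les|y|^{p-1}|\Gamma y|+|y|^{p-2}|\pt y||Zy| .$$
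On $U_R$ with $R\ge4$, we use
$$\|y\|_{L^\infty_\theta}+\|Zy\|_{L^2_\theta}\les R^{-1/2}\mathcal M(T),\qquad\|\pt y\|_{L^\infty_\theta}\les\|\Gamma y\|_{L^2_\theta}.$$
On $K$, we use the embedding of $H^2([0,T]\times K)$ into $L^\infty\cap W^{1,4}$, which is uniform in $T\ge2$. In both cases,
$$R^{1/2}\|\Gamma F_p(y)\|_{L^2_TL^2(U_R)}\les R^{(3-p)/2}\mathcal M(T)^p,$$
and only $R\les T$ contribute. Cutting off in time as in \eqref{cut} and applying Theorem \ref{thmGT}, we get
$$\mathcal M(T)\le C\ep+CB_T\mathcal M(T)^p,\qquad B_T=\begin{cases}1,&p>3,\\\log T,&p=3,\\T^{(3-p)/2},&2<p<3.\end{cases}$$
Thus $\|y\|_{L^\infty}\les\mathcal M(T)\le2C\ep$ as long as $B_T\ep^{p-1}$ is small, which holds for $T<T_\ep$. \qed

\section{Discussion}\label{disc}

We now describe backgrounds on which \eqref{H1} and \eqref{H2} hold. Since $\|\Res(z)\|\le(|z|\Im z)^{-1}$, it is enough to check \eqref{H2} for $|\Re z|\ge\la_0$ and $0<\Im z\le1$.

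\subsection{Nontrapping asymptotically Euclidean planes}
Normal forms for metrics with ends are studied in general in \cite{Bo}. For surfaces there is a short argument.

\begin{lem}\label{normal}
A metric satisfying \eqref{AE} with $0<\rho<1$ has the form \eqref{H1} near infinity.
\end{lem}

\begin{proof}
For $a$ large, $\nabla^2|x|^2\ge g$ on $\{|x|\ge a\}$. Consider the outward unit speed geodesics normal to the circle $\{|x|=a\}$. Label them by the initial angle $\vartheta$, and let $r-a$ be the arc length. They stay in $\{|x|>a\}$, with $|x|\simeq r$. The pulled back metric is $dr^2+J^2d\vartheta^2$, where
$$J_{rr}=-\mathcal KJ,\qquad J/a,\ J_r=1+O(a^{-\rho})\ \text{ at }r=a,$$
and the curvature satisfies $|\nabla^j\mathcal K|\les r^{-2-\rho-j}$. Gronwall's inequality gives $J_r=1+O(a^{-\rho})$ for all $r\ge a$, so $J\simeq r$. The map $(r,\vartheta)\mapsto x$ is thus a proper local diffeomorphism onto $\{|x|\ge a\}$. It is one-to-one over the boundary circle, and hence is a diffeomorphism.

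Fix $a$. Suppose that $\pa_\vartheta^jJ=O(r)$ and $\pa_\vartheta^jJ_r=O(1)$ for $j<k$. Then the covariant derivatives $\nabla_\vartheta^j\pa_\vartheta$, $j<k$, have length $O(r)$, and so $\pa_\vartheta^k\mathcal K=O(r^{-2-\rho})$. Differentiating the equation for $J$ gives the same bounds for $j=k$, together with $\pa_\vartheta^kJ_{rr}=O(r^{-1-\rho})$.

Therefore $J_r$ tends to a smooth function $c(\vartheta)>0$. The functions $J_r-c$, $J/r-c$ and $rJ_{rr}$ are $O(r^{-\rho})$, with all their $\vartheta$ derivatives. Define $\gamma$ and $\theta\in\R/2\pi\mathbb Z$ by $\gamma\,d\theta=c\,d\vartheta$, put $f=\gamma J/c$, and translate $r$.
\end{proof}

For a nontrapping metric satisfying \eqref{AE}, it is classical that
$$\|(1+|x|)^{-1}\Res(z)(1+|x|)^{-1}\|_{L^2\to L^2}\le C_{\la_0}|z|^{-1},\qquad|\Re z|\ge\la_0,\ 0<\Im z\le1 .$$
For large $|z|$ this is the nontrapping estimate \cite{Ro,Bu02}. For bounded $|z|$ it is the limiting absorption principle \cite{Mou}, since there are no positive eigenvalues \cite{KT}. So \eqref{H2} holds with $\nu=0$. As we may decrease $\rho$, this and Lemma \ref{normal} prove Corollary \ref{cor}.

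\subsection{Exterior domains}
Let $M$ be the connected exterior of a smooth compact nontrapping obstacle in the Euclidean plane, with Dirichlet or Neumann conditions. Then \eqref{H2} holds with $\nu=0$ \cite{MS,Va}, and both theorems apply. With Dirichlet conditions, the same is true for nontrapping metrics satisfying \eqref{AE} \cite{Bu02}. In the flat Dirichlet case, Theorem \ref{thmS} recovers the global existence proved in \cite{SSW}, for compactly supported data. It also shows that the upper bounds of \cite{LLWW} for $2<p\le p_c$ are attained.

\subsection{Conic ends and hyperbolic trapping}
Let $M$ have no boundary, and suppose that $g=dr^2+r^2k(1/r,\theta)d\theta^2$ near infinity, with $k$ smooth and positive. After reparametrizing $\theta$, \eqref{H1} holds with $\rho=1$. If $g$ is nontrapping, \eqref{H2} holds with $\nu=0$ \cite{Me,VZ}. Both theorems then apply, for every cone angle.

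If the trapped set is hyperbolic and its topological pressure at $1/2$ is negative, the cutoff resolvent is $O(|z|^{-1}\log|z|)$ at high frequency \cite{NZ,Da}. Then \eqref{H2} holds for every $\nu>0$, and Theorem \ref{thmS} applies for all $p>2$. An example is the catenoid, whose trapped set is a single hyperbolic closed geodesic.

\end{document}
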